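\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Equal Gauss sums and Frobenius conjugacy]{Equal Gauss sums over finite fields\\ and Frobenius conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frobenius conjugate characters of a field with $q=p^f$ elements have the same Gauss sum. Adrian, Diamond, Kramer and Tam asked when the converse holds, and proved it for certain characters whose order is within a factor $O(\log p)$ of $q-1$. We prove the converse for every character of order greater than $\exp(1000\sqrt{\log q})$, apart from the semiprimitive characters, whose Gauss sums are $\pm\sqrt q$. The same holds for orders greater than $\exp(1000f)$, a bound independent of $p$. Both bounds are best possible up to the value of the constant.
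\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec_intro}

Fix a prime $p$, a power $q=p^f\geq 3$ and a primitive $p$-th root of unity $\zeta_p$. The Gauss sum of a character $\chi$ of $\F_q^*$ is
$$g(\chi):=\sum_{t\in\F_q^*}\chi(t)\,\zeta_p^{\operatorname{Tr}(t)},$$
where $\operatorname{Tr}$ is the trace to $\F_p$. We call $\chi$ and $\chi'$ \emph{conjugate} if $\chi'=\chi^{p^j}$ for some $j\geq0$. The trace is invariant under Frobenius, so conjugate characters have equal Gauss sums. Adrian, Diamond, Kramer and Tam \cite{ADKT} ask when $g(\chi)=g(\chi')$ forces $\chi$ and $\chi'$ to be conjugate. Their question is motivated by converse theorems for general linear groups, in which Gauss sums occur as gamma factors.

There is one classical source of further equalities.

\begin{defi}
A non-trivial character of $\F_q^*$ of order $m$ is \emph{semiprimitive} if $p^j\equiv-1\pmod m$ for some $j\geq 0$.
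\end{defi}

\noindent If $\chi$ is semiprimitive of order greater than $2$, then $f$ is even and $g(\chi)=\pm\sqrt q$, with an explicitly known sign \cite[\S 11.6]{BEW}. Our main result says that all other exceptions have very small order. Throughout, we put
$$L:=\min\bigl\{f,\sqrt{\log q}\,\bigr\}.$$

\begin{theorem}\label{thm_main}
Let $\chi$ be a character of $\F_q^*$ which is not semiprimitive and has order greater than $\exp(1000L)$. Let $\chi'$ be any character of $\F_q^*$. If $g(\chi')=g(\chi)$, or more generally if $g(\chi')/g(\chi)$ is a root of unity, then $\chi'$ is conjugate to $\chi$.
\end{theorem}

In \cite[\S 3]{ADKT}, equality of Gauss sums is shown to imply conjugacy when $\chi$ has order $q-1$, and when it has order $(q-1)/d$ with $p>\min(f^d,d!)>1$. The latter condition requires $d<1+\log_2p$. Theorem \ref{thm_main} reaches orders of size $q^{o(1)}$, uniformly in $p$ and $f$, although the size of the constant means that it says nothing about small fields. A related problem, in which the Gauss sums of all twists of $\chi$ by characters of a subfield are given, is studied by Nien, Zhang and Yun \cite{NZ}.

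The range in Theorem \ref{thm_main} cannot be improved, apart from the constant. This follows from examples of a kind found by Evans \cite{E}.

\begin{prop}\label{prop_sharp}
Let $f\geq3$ and let $p\equiv2\pmod{2^f-1}$ be an odd prime. Let $\chi$ be a character of $\F_q^*$ of order $m=2(2^f-1)$. Then $\chi$ is not semiprimitive, and $g(\chi)$ equals the Gauss sum of the quadratic character. If $p$ is the least such prime, then $m>\exp(c\sqrt{\log q})$ for an absolute constant $c>0$.
\end{prop}

For characters of one order we can exclude longer relations as well.

\begin{theorem}\label{thm_indep}
Let $\chi_1,\dots,\chi_s$ be characters of $\F_q^*$ which are not semiprimitive and have a common order $m>\exp(120s^3L)$. Suppose that, for $i\neq j$, the character $\chi_i$ is conjugate to neither $\chi_j$ nor $\overline{\chi}_j$. Then $p,g(\chi_1),\dots,g(\chi_s)$ are multiplicatively independent.
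\end{theorem}

\noindent The case $s=1$ concerns \emph{pure} Gauss sums, those having a non-zero power which is rational. Aoki \cite{A2} proved that, for fixed $f$, only finitely many orders occur for pure Gauss sums outside the semiprimitive case. Theorem \ref{thm_indep} bounds these orders by $\exp(120L)$.

We record three consequences of Theorem \ref{thm_main}. The first depends only on the size of the order.

\begin{cor}\label{cor_sqrt}
Suppose $\log q\geq4\cdot10^6$. If $\chi$ has order greater than $\sqrt q+1$ and $g(\chi')=g(\chi)$, then $\chi'$ is conjugate to $\chi$. When $q$ is a square, this fails for characters of order $\sqrt q+1$.
\end{cor}

\noindent The second gives the exact degree of a Gauss sum.

\begin{cor}\label{cor_degree}
Let $\chi$ be as in Theorem \ref{thm_main}, and let $m$ be its order. Let $f_m$ be the order of $p$ modulo $m$, and let $e$ be the order of the restriction of $\chi$ to $\F_p^*$. Then $[\Q(g(\chi)):\Q]=e\,\varphi(m)/f_m$.
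\end{cor}

\noindent The third is a converse theorem which needs no twisting. For an irreducible complex representation $\pi$ of $\mathrm{GL}_f(\F_p)$, the operator $\sum_A\zeta_p^{\operatorname{tr}A}\pi(A)$, summed over the group, is a scalar. We denote it by $\gamma(\pi)$.

\begin{cor}\label{cor_GL}
Let $f\geq2$. With at most $\exp(2000L)$ exceptions, an irreducible cuspidal representation $\pi$ of $\mathrm{GL}_f(\F_p)$ which is not self-dual is determined, among all irreducible cuspidal representations, by the single number $\gamma(\pi)$.
\end{cor}

The proofs begin by using Stickelberger's theorem to turn a relation among Gauss sums into identities indexed by odd Dirichlet characters. This step is classical. It is used by Koblitz and Rohrlich \cite{KR} for Fermat Jacobians and by Aoki \cite{A1,A2} for pure Gauss sums. The identities contain Euler factors which may vanish, and the main work is to find enough characters, trivial at $p$, for which they do not.

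Section \ref{sec_prelim} sets up this translation, and Section \ref{sec_props} constructs the required Dirichlet characters. The results above are proved in Section \ref{sec_proofs}. In Section \ref{sec_remarks} we comment on characters of small order and on Jacobi sums.

\section{Preliminaries}\label{sec_prelim}

The letter $\ell$ always denotes a prime. We write $\nu(n)$ for the number of primes dividing $n$, and $\langle x\rangle$ for the fractional part of $x$. Every prime power $Q\neq2$ satisfies $Q\leq\varphi(Q)^2$, so for all $n\geq1$,
\begin{equation}\label{eq_phi}
n\leq2\varphi(n)^2\qquad\text{and hence}\qquad\log n\leq2\varphi(n).
\end{equation}
Since $q\geq3$, we have $L\geq1$ and $f\leq2L^2$. The maximum of $2\log(2t)/\sqrt t$ is $4\sqrt2/e<2.1$, and therefore
\begin{equation}\label{eq_f}
\log(2f)\leq2\log(2L)\leq2.1\sqrt L.
\end{equation}

\subsection{Dirichlet Characters}
We identify each Dirichlet character $\psi$ with the primitive character inducing it, and write $c(\psi)$ for its conductor. Thus $\psi(\ell)=0$ exactly when $\ell\mid c(\psi)$, and $(\psi\eta)(a)=\psi(a)\eta(a)$ whenever $a$ is prime to $c(\psi)c(\eta)$.

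For a divisor $m$ of $q-1$, let $U_m:=(\Z/m\Z)^*$. Let $H_m$ be its subgroup generated by $-1$ and $p$, and put $h_m:=|H_m|$. Then $h_m\leq2f$. Define
\begin{align*}
X_m&:=\{\psi : c(\psi)\mid m,\ \psi(p)=1,\ \psi(-1)=-1\},\\
Y_m&:=\{\eta : c(\eta)\mid m,\ \eta(p)=1,\ \eta(-1)=1\}.
\end{align*}
The group $Y_m$ is the character group of $U_m/H_m$. The set $X_m$ is empty if $-1$ is a power of $p$ modulo $m$, and otherwise it is a coset of $Y_m$. We also put
$$E_m(\psi):=\prod_{\ell\mid m}\bigl(1-\psi(\ell)\bigr).$$

A function on $X_m$ or $Y_m$ has \emph{length at most $k$} if it can be written as $\psi\mapsto\sum_{i=1}^k\gamma_i\psi(a_i)$ with $\gamma_i\in\mathbb{C}$ and $a_i\in U_m$. Functions $\eta\mapsto\eta(a_i)$ on $Y_m$ are orthogonal when the $a_i$ are distinct modulo $H_m$. We will use the uncertainty principle of Donoho and Stark \cite{DS} in the following form.

\begin{lemma}\label{lem_unc}
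If $F$ is a non-zero function on $Y_m$ of length at most $k$, then $F(\eta)\neq0$ for at least $|Y_m|/k$ elements $\eta$.
\end{lemma}

\begin{proof}
We may take the $a_i$ to be distinct modulo $H_m$. If $F$ is non-zero on a proportion $\rho$ of $Y_m$, the Cauchy--Schwarz inequality and orthogonality give
$$\max|F|^2\leq k\sum_i|\gamma_i|^2=\frac{k}{|Y_m|}\sum_{\eta}|F(\eta)|^2\leq k\rho\max|F|^2.$$
Hence $\rho\geq1/k$.
\end{proof}

\subsection{Gauss Sums}
For non-trivial $\chi$ we have $|g(\chi)|=\sqrt q$ and $g(\chi)g(\overline\chi)=\chi(-1)q$, while the trivial character has Gauss sum $-1$. Fix a valuation $v$ of $\overline\Q$ with $v(p)=1$, and let $\omega$ be the associated Teichm\"uller character of $\F_q^*$. For $x\in\frac1{q-1}\Z/\Z$ put $\chi_x:=\omega^{-(q-1)x}$. Every character is of this form, and the order of $\chi_x$ is the denominator of $x$. Stickelberger's theorem \cite[\S 6.2]{W}, which also follows on taking valuations in the Gross--Koblitz formula \cite{GK}, states that
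\begin{equation}\label{eq_stick}
v\bigl(g(\chi_x)\bigr)=\sum_{j=0}^{f-1}\langle p^jx\rangle.
\end{equation}
For $x=a/m$ in lowest terms with $m>1$, and for $\psi\in X_{q-1}$, define
$$\beta_x(\psi):=\begin{cases}\overline\psi(a)E_m(\psi)/\varphi(m)&\text{if }\psi\in X_m,\\ 0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{lem_beta}
Let $x_1,\dots,x_s$ be non-zero elements of $\frac1{q-1}\Z/\Z$. Suppose $\prod_ig(\chi_{x_i})^{n_i}=p^r$ with $n_i,r\in\Z$. Then $\sum_in_i\beta_{x_i}(\psi)=0$ for every $\psi\in X_{q-1}$.
\end{lemma}

\begin{proof}
Absolute values give $r=\frac f2\sum_in_i$. For $u\in U_{q-1}$, apply the automorphism which fixes $\zeta_p$ and raises the $(q-1)$-th roots of unity to the power $u$. This yields $\prod_ig(\chi_{ux_i})^{n_i}=p^r$. With $B(t):=\langle t\rangle-\frac12$, we deduce from (\ref{eq_stick}) that
$$\sum_in_i\sum_{j=0}^{f-1}B(up^jx_i)=0.$$
Multiply by $\psi(u)$ and average over $u$. Since $\psi(p)=1$, every $j$ makes the same contribution. It therefore suffices to show that the average of $\psi(u)B(ux)$ is $\beta_x(\psi)$ times a non-zero number depending only on $\psi$.

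Let $x=a/m$ in lowest terms. If $c(\psi)\nmid m$, then $\psi$ is non-trivial on the kernel of $U_{q-1}\to U_m$, and the average is zero. Otherwise it is
$$\frac{\overline\psi(a)}{\varphi(m)}\sum_{u\in U_m}\psi(u)B(u/m).$$
The Hurwitz zeta function satisfies $\zeta(0,t)=\frac12-t$. So the last sum is minus the value at $0$ of the Dirichlet series $\mathcal{L}(z,\psi)$ with its Euler factors at the primes dividing $m$ removed. That is, it equals $-\mathcal{L}(0,\psi)E_m(\psi)$. Finally, $\mathcal{L}(0,\psi)\neq0$ for odd primitive $\psi$, by the functional equation and the non-vanishing of $\mathcal{L}(1,\overline\psi)$ \cite[Chapter 4]{W}.
\end{proof}

\section{Properties of $X_m$ and $Y_m$}\label{sec_props}

The factor $1-\psi(\ell)$ of $E_m(\psi)$ equals $1$ when $\ell$ divides $c(\psi)$. Our first lemma arranges this simultaneously for all primes dividing a large factor of $m$, while keeping a given function of small length non-zero.

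\begin{lemma}\label{lem_split}
Let $m\mid q-1$ and let $k\geq8$ be an integer. There is a factorization $m=m_0m_1$, with $\gcd(m_0,m_1)=1$ and $\log m_0\leq12kL$, which has the following property. For every $\psi_0\in X_m$, and every non-zero function $F$ on $Y_{m_1}$ of length at most $k$, there is an $\eta\in Y_{m_1}$ such that $F(\eta)\neq0$ and every prime dividing $m_1$ divides $c(\psi_0\eta)$.
\end{lemma}

\begin{proof}
For $r\mid m$, let $Q$ run over the prime powers exactly dividing $r$, so that $U_r=\prod_QU_Q$. For $w\in U_r$ put
$$\|w\|:=\prod_{Q\,:\,w\not\equiv1\ (\mathrm{mod}\ Q)}\bigl(\varphi(Q)-1\bigr).$$
Let $W:=4kf$. Starting from $r=m$, we delete prime powers from $r$ until
\begin{enumerate}
\item[(a)] $\varphi(Q)>2k$ for every $Q$, and
\item[(b)] $\|h\|\geq W^2$ for every $h\in H_r$ other than $1$.
\end{enumerate}

First delete all $Q$ with $\varphi(Q)\leq2k$. Each is at most $4k$, so their product divides $\operatorname{lcm}(1,\dots,4k)$, which is less than $3^{4k}$ by \cite{H}. The remaining $Q$ satisfy $Q\leq2\varphi(Q)\leq(\varphi(Q)-1)^{3/2}$.

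If (b) fails for some $h$, delete all $Q$ with $h\not\equiv1\pmod Q$. Their product is less than $W^3$. As $h$ becomes trivial for the new modulus, the order of $H_r$ is at least halved. By (\ref{eq_f}), this step can occur at most $\log_2(2f)\leq3.1\sqrt L$ times. Also $\log W\leq(\log(2k)+2.1)\sqrt L\leq\frac23k\sqrt L$, since $k\geq8$. Let $m_1$ be the final modulus and let $m_0:=m/m_1$. Then
$$\log m_0\leq4k\log3+3.1\sqrt L\cdot2k\sqrt L\leq12kL.$$

We now verify the stated property. Write $H:=H_{m_1}$ and $F(\eta)=\sum_i\gamma_i\eta(a_i)$, with at most $k$ terms and with the $a_i$ distinct modulo $H$. Order the terms so that $|\gamma_1|$ is largest. After dividing by $\gamma_1\eta(a_1)$, we may assume that $a_1=1$, $\gamma_1=1$ and $|\gamma_i|\leq1$ for all $i$.

Let $\theta$ be the restriction of $\psi_0$ to the factor $U_{m_1}$ of $U_m$. Let $\Omega$ be the set of characters of $U_{m_1}$ which are non-trivial on every $U_Q$, and consider
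$$\Sigma:=\frac1{|\Omega|}\sum_{\lambda\in\Omega}\ \sum_i\sum_{h\in H}\gamma_i\,(\lambda\overline\theta)(a_ih).$$
For a given $\lambda$, the inner double sum vanishes unless $\eta:=\lambda\overline\theta$ lies in $Y_{m_1}$. In that case it equals $|H|F(\eta)$, and every prime dividing $m_1$ divides $c(\psi_0\eta)$. So it is enough to prove that $\Sigma\neq0$.

Orthogonality on each $U_Q$ shows that the average of $\lambda(w)$ over $\Omega$ is $\pm1/\|w\|$. Hence
\begin{equation}\label{eq_Sigma}
|\Sigma|\geq1-\sum_w\frac1{\|w\|},
\end{equation}
where $w$ runs over the elements of $\bigcup_ia_iH$ other than $1$. We have $\|w/w'\|\leq\|w\|\,\|w'\|$. So, by (b), each coset $a_iH$ contains at most one element with $\|w\|<W$. In $H$ that element is $1$. In any other coset it satisfies $\|w\|\geq2k$, by (a). There are at most $2kf$ elements in all, so the sum in (\ref{eq_Sigma}) is at most
$$\frac{k-1}{2k}+\frac{2kf}W<1.$$
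Thus $\Sigma\neq0$.
\end{proof}

It may be impossible to bring every prime factor of $m_0$ into the conductor. The next two lemmas deal with the primes which are left over. The first will show that they are few and small.

\begin{lemma}\label{lem_index}
Let $n$ be squarefree and prime to $r$, with $nr\mid q-1$. If $[Y_{nr}:Y_r]\leq s$, then
$$2^{\nu(n)}\leq8s\qquad\text{and}\qquad h_r\log n\leq4sf.$$
\end{lemma}

\begin{proof}
Write $U_{nr}=U_n\times U_r$. The group $V:=U_n\cap H_{nr}$ is the kernel of the surjection $H_{nr}\to H_r$. Hence
$$[U_n:V]=\frac{\varphi(n)h_r}{h_{nr}}=[Y_{nr}:Y_r]\leq s.$$
This gives $\varphi(n)h_r\leq2sf$, and the second inequality follows from (\ref{eq_phi}). As a subgroup of $H_{nr}$, the group $V$ can be generated by two elements, so $[U_n:U_n^2]\leq4s$. This index is $2^{\nu(n)}$ for odd $n$ and $2^{\nu(n)-1}$ for even $n$.
\end{proof}

The second shows that such primes satisfy no short relation modulo $H_r$. This is where the quantity $L$ comes from.

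\begin{lemma}\label{lem_box}
Let $r\mid q-1$, let $n$ be squarefree and prime to $pr$, and let $D,t\geq1$. Suppose $h_r\log n\leq Df$ and $\log r>2tDL$. Then no rational number $\rho=\prod_{\ell\mid n}\ell^{e_\ell}\neq1$, with integers $|e_\ell|\leq t$, reduces to an element of $H_r$.
\end{lemma}

\begin{proof}
Suppose $\rho$ does. Put $R:=n^t>1$ and $h:=h_r$. The numerator and denominator of $\rho$ are at most $R$, and $h\log R\leq tDf$. From $\rho^h\equiv1\pmod r$ we get $r\leq R^h$, so $\log r\leq tDf$.

Next let $I:=\sqrt{h\log R/\log p}$ and $J:=\sqrt{h\log p/\log R}$. There are more than $IJ=h$ pairs of integers $(i,j)$ with $0\leq i\leq I$ and $0\leq j\leq J$, and each $p^i\rho^j$ reduces to an element of $H_r$. So $p^i\rho^j\equiv1\pmod r$ for some $(i,j)\neq(0,0)$ with $|i|\leq I$ and $|j|\leq J$. This rational number is not $1$, because $p\nmid n$. Its numerator and denominator are at most $p^IR^J$. Therefore
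$$\log r\leq I\log p+J\log R=2\sqrt{h\log p\log R}\leq2\sqrt{tD\log q}.$$
The two bounds together give $\log r\leq2tDL$, a contradiction.
\end{proof}

We can now show that the Euler factors cannot annihilate a function of small length.

\begin{prop}\label{prop_key}
Let $m\mid q-1$ and let $s\geq1$ be an integer with $\log m>120s^3L$. Let $P$ be a function on $X_m$ of length at most $s$. If $P(\psi)E_m(\psi)=0$ for all $\psi\in X_m$, then $P(\psi)=0$ for all $\psi\in X_m$.
\end{prop}

\begin{proof}
Assume $P$ is not identically zero. Write $m=m_0m_1$ as in Lemma \ref{lem_split}, with $k=8s^2$. Then $\log m_1>120s^3L-96s^2L\geq24s^3L$.

Among the $\psi_0\in X_m$ with $P(\psi_0)\neq0$, choose one for which the number of primes dividing $c(\psi_0)$ but not $m_1$ is largest. Let $n$ be the product of the primes which divide $m$ but not $m_1c(\psi_0)$. Then $nm_1\mid m$.

If $\eta$ lies in $Y_{nm_1}$ but not in $Y_{m_1}$, then some prime factor of $n$ divides $c(\psi_0\eta)$. So does every prime dividing $c(\psi_0)$ but not $m_1$. By the choice of $\psi_0$, we get $P(\psi_0\eta)=0$. Thus the non-zero function $\eta\mapsto P(\psi_0\eta)$ on $Y_{nm_1}$ is supported in $Y_{m_1}$, and Lemma \ref{lem_unc} gives $[Y_{nm_1}:Y_{m_1}]\leq s$. By Lemma \ref{lem_index},
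$$2^{\nu(n)}\leq8s\qquad\text{and}\qquad h_{m_1}\log n\leq4sf.$$
In particular $\nu(n)\leq3s$, and the function
$$F(\eta):=P(\psi_0\eta)\prod_{\ell\mid n}\bigl(1-\psi_0(\ell)\eta(\ell)\bigr)$$
on $Y_{m_1}$ has length at most $8s^2$.

Apply Lemma \ref{lem_box} with $r=m_1$, $D=4s$ and $t=3s^2$. It shows that each $\ell\mid n$ has order greater than $3s^2$ in $U_{m_1}/H_{m_1}$. Each factor of the product over $\ell$ therefore vanishes on a proportion less than $1/(3s^2)$ of $Y_{m_1}$, and the product vanishes on a proportion less than $1/s$. By Lemma \ref{lem_unc}, $P(\psi_0\eta)$ is non-zero on a proportion at least $1/s$. Hence $F$ is not identically zero.

Lemma \ref{lem_split} now gives $\eta\in Y_{m_1}$ with $F(\eta)\neq0$ such that every prime factor of $m_1$ divides the conductor of $\psi:=\psi_0\eta$. The primes dividing $m$ but not $c(\psi)$ are then exactly those dividing $n$. So $P(\psi)E_m(\psi)=F(\eta)\neq0$, contrary to the hypothesis.
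\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_indep} and Related Results}\label{sec_proofs}

We start with Theorem \ref{thm_indep}, as the proof of Theorem \ref{thm_main} uses it.

\begin{proof}[Proof of Theorem \ref{thm_indep}]
Write $\chi_i=\chi_{a_i/m}$. By hypothesis, $X_m$ is non-empty and the $a_i$ are distinct modulo $H_m$. Suppose $\prod_ig(\chi_i)^{n_i}=p^r$ with $n_i,r\in\Z$, and put $P(\psi):=\sum_in_i\overline\psi(a_i)$. By Lemma \ref{lem_beta}, $PE_m$ vanishes on $X_m$. By Proposition \ref{prop_key}, so does $P$. Fixing $\psi_0\in X_m$, we obtain
$$\sum_in_i\,\overline\psi_0(a_i)\,\overline\eta(a_i)=0\qquad\text{for all }\eta\in Y_m.$$
Orthogonality gives $n_i=0$ for every $i$, and then $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The character $\chi'$ is non-trivial, because $|g(\chi')|=\sqrt q$. Write $\chi=\chi_x$ and $\chi'=\chi_y$, with $x=a/m$ and $y=b/m'$ in lowest terms. Some positive power of $g(\chi')/g(\chi)$ equals $1$, so Lemma \ref{lem_beta} gives
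\begin{equation}\label{eq_equal}
\beta_x(\psi)=\beta_y(\psi)\qquad\text{for all }\psi\in X_{q-1}.
\end{equation}
The main point is to prove that $m=m'$. Let $d:=\gcd(m,m')$. We first show that
\begin{equation}\label{eq_X}
X_m=X_d=X_{m'}\qquad\text{and}\qquad\log d>995L.
\end{equation}

Let $u\in U_m$ satisfy $u\equiv1\pmod d$. If $\psi\in X_m$ and $E_m(\psi)\neq0$, then $\beta_y(\psi)\neq0$ by (\ref{eq_equal}). In that case $c(\psi)\mid d$, and so $\psi(u)=1$. Hence $(1-\psi(u))E_m(\psi)$ vanishes on $X_m$. Since $\log m>960L$, Proposition \ref{prop_key} applies with $s=2$ and shows that $\psi(u)=1$ for every $\psi\in X_m$. As $u$ was arbitrary, $X_m=X_d$.

This set is non-empty because $\chi$ is not semiprimitive. Therefore $|Y_m|=|Y_d|$, and
$$\varphi(m/d)\leq\frac{\varphi(m)}{\varphi(d)}=\frac{h_m}{h_d}\leq2f.$$
By (\ref{eq_phi}) and (\ref{eq_f}), $\log(m/d)\leq\log2+4.2\sqrt L\leq5L$. So $\log m'\geq\log d>995L$. The argument of the previous paragraph now applies with $x$ and $y$ exchanged, and gives $X_{m'}=X_d$. This proves (\ref{eq_X}).

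Write $d=d_0d_1$ as in Lemma \ref{lem_split}, with $k=16$. Then $\log d_1>995L-192L>32L$. Choose $\psi_0\in X_d$ so that the number of primes dividing $c(\psi_0)$ but not $d_1$ is largest. Let $n$ be the product of the primes dividing $m$ but not $d_1c(\psi_0)$, and define $n'$ in the same way from $m'$.

If some $\eta$ lay in $Y_{nd_1}$ but not in $Y_{d_1}$, then $\psi_0\eta\in X_m=X_d$ would contradict the choice of $\psi_0$. So $Y_{nd_1}=Y_{d_1}$, and likewise $Y_{n'd_1}=Y_{d_1}$. Lemma \ref{lem_index} with $s=1$ yields
\begin{equation}\label{eq_nn}
2^{\nu(n)}\leq8,\qquad2^{\nu(n')}\leq8,\qquad h_{d_1}\log(nn')\leq8f.
\end{equation}

For $\eta\in Y_{d_1}$ put
\begin{align*}
F(\eta)&:=\frac{\overline\psi_0(a)\overline\eta(a)}{\varphi(m)}\prod_{\ell\mid n}\bigl(1-\psi_0(\ell)\eta(\ell)\bigr),\\
F'(\eta)&:=\frac{\overline\psi_0(b)\overline\eta(b)}{\varphi(m')}\prod_{\ell\mid n'}\bigl(1-\psi_0(\ell)\eta(\ell)\bigr).
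\end{align*}
Whenever every prime factor of $d_1$ divides $c(\psi_0\eta)$, these numbers are $\beta_x(\psi_0\eta)$ and $\beta_y(\psi_0\eta)$, and so they agree by (\ref{eq_equal}). By (\ref{eq_nn}), the function $F-F'$ has length at most $16$. Lemma \ref{lem_split} therefore shows that $F=F'$ on all of $Y_{d_1}$. Taking squares of absolute values, and writing $z_\ell:=\psi_0(\ell)\eta(\ell)$, we find that
\begin{equation}\label{eq_abs}
\frac1{\varphi(m)^2}\prod_{\ell\mid n}\bigl(2-z_\ell-z_\ell^{-1}\bigr)=\frac1{\varphi(m')^2}\prod_{\ell\mid n'}\bigl(2-z_\ell-z_\ell^{-1}\bigr)
\end{equation}
for all $\eta\in Y_{d_1}$.

Both sides of (\ref{eq_abs}) are linear combinations of the functions $\eta\mapsto\eta(\rho)$, where $\rho=\prod_{\ell\mid nn'}\ell^{e_\ell}$ with $e_\ell\in\{-1,0,1\}$. These numbers $\rho$ are distinct modulo $H_{d_1}$. Indeed, by (\ref{eq_nn}), Lemma \ref{lem_box} applies to $\operatorname{lcm}(n,n')$ with $r=d_1$, $D=8$ and $t=2$. We may therefore compare coefficients in (\ref{eq_abs}).

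For a prime $\ell\mid nn'$, the coefficient of $\eta(\ell)$ is non-zero on the left exactly when $\ell\mid n$, and on the right exactly when $\ell\mid n'$. Hence $n=n'$. The constant terms then give $\varphi(m)=\varphi(m')$. The integers $m$ and $m'$ now have the same prime factors, namely those of $nd_1c(\psi_0)$. So $m/\varphi(m)=m'/\varphi(m')$, and $m=m'$.

By Theorem \ref{thm_indep} with $s=2$, the character $\chi'$ is conjugate to $\chi$ or to $\overline\chi$. In the second case $g(\chi')=\pm q/g(\chi)$, so $g(\chi)^2/q$ is a root of unity. This contradicts Theorem \ref{thm_indep} with $s=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
The hypotheses give $m\mid q-1$. The powers of $p$ modulo $2^f-1$ are $1,2,\dots,2^{f-1}$. These do not include $2^f-2$, since $f\geq3$, so $\chi$ is not semiprimitive.

Write $\chi=\lambda\kappa$, where $\kappa$ is the quadratic character and $\lambda$ has order $2^f-1$. The quadratic case of the Hasse--Davenport product formula \cite[Theorem 11.3.5]{BEW} reads
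$$g(\lambda)\,g(\lambda\kappa)=\overline\lambda(4)\,g(\lambda^2)\,g(\kappa).$$
Since $\lambda^2=\lambda^p$, we have $g(\lambda^2)=g(\lambda)$. Also $\lambda(4)^2=\lambda(4^p)=\lambda(4)$, so $\lambda(4)=1$. Thus $g(\chi)=g(\kappa)$.

Finally, the primes in question form a reduced residue class modulo $m$. By Linnik's theorem \cite[Chapter 18]{IK}, the least of them satisfies $\log p=O(\log m)$. As $f=O(\log m)$, this gives $\log q=O((\log m)^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sqrt}]
Suppose a character of order $m>2$ is semiprimitive, and let $j$ be least with $p^j\equiv-1\pmod m$. Then $p$ has order $2j$ modulo $m$. So $2j\mid f$ and $m\leq\sqrt q+1$. The hypothesis on $q$ gives $\exp(1000L)\leq\sqrt q$, and the first assertion follows from Theorem \ref{thm_main}.

Now let $q$ be a square. The Gauss sums of the characters of order $\sqrt q+1$ are rational, and they are Galois conjugates of one another, so they are all equal. By (\ref{eq_phi}) there are more than $f$ such characters, whereas each character has at most $f$ conjugates.
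\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_degree}]
The sum $g(\chi)$ lies in the field of $mp$-th roots of unity, whose Galois group is $U_m\times\F_p^*$. The element $(u,t)$ sends $g(\chi)$ to $\overline\chi^{\,u}(t)\,g(\chi^u)$. By Theorem \ref{thm_main}, this equals $g(\chi)$ exactly when $u$ is a power of $p$ and $\chi(t)=1$. These pairs form a subgroup of index $e\,\varphi(m)/f_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_GL}]
By Green \cite{G}, the irreducible cuspidal representations $\pi_\chi$ of $\mathrm{GL}_f(\F_p)$ correspond bijectively to the conjugacy classes of characters $\chi$ of $\F_q^*$ having $f$ distinct conjugates. The dual of $\pi_\chi$ is $\pi_{\overline\chi}$, so $\pi_\chi$ is self-dual exactly when $\chi$ is semiprimitive. Kondo's formula \cite{K} states that
$$\gamma(\pi_\chi)=(-1)^{f-1}p^{f(f-1)/2}g(\chi).$$
At most $\exp(2000L)$ characters have order at most $\exp(1000L)$, so the result follows from Theorem \ref{thm_main}.
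\end{proof}

\section{Concluding Remarks}\label{sec_remarks}

\subsection{Characters of Small Order}
We have not listed the coincidences below the bound of Theorem \ref{thm_main}. For each $f$, however, the theorem reduces their determination up to roots of unity to one finite computation covering all primes $p$. By (\ref{eq_stick}) and Kronecker's theorem, for non-zero $x$ and $y$ the quotient $g(\chi_x)/g(\chi_y)$ is a root of unity if and only if
\begin{equation}\label{eq_test}
\sum_{j=0}^{f-1}\langle up^jx\rangle=\sum_{j=0}^{f-1}\langle up^jy\rangle\qquad\text{for all }u\in U_{q-1}.
\end{equation}
This condition depends on $p$ only through its residues modulo the denominators of $x$ and $y$. If $\chi_y$ is semiprimitive, the right-hand side is always $f/2$. So only denominators up to $\exp(1000f)$ need to be examined. For a given $p$, the criterion in \cite[\S 2]{ADKT} then decides whether the root of unity is $1$.

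These exceptional coincidences need not involve pure Gauss sums. Take $q=64$, $x=1/21$ and $y=1/7$. Here $U_{21}=H_{21}$, and both sides of (\ref{eq_test}) equal $2$ for $u=1$ and $4$ for $u=-1$.

\subsection{Jacobi Sums}
Suppose $\chi_1$, $\chi_2$ and $\chi_1\chi_2$ are not semiprimitive and have a common order greater than $\exp(3240L)$. Then no positive power of the Jacobi sum $g(\chi_1)g(\chi_2)/g(\chi_1\chi_2)$ is rational. To see this, collect the factors whose characters are conjugate up to inversion. The resulting exponents have odd sum, so they are not all zero, and Theorem \ref{thm_indep} applies with $s\leq3$. For characters of different orders, the Hasse--Davenport formula produces short multiplicative relations in arbitrarily large order. An extension of Theorem \ref{thm_indep} to that setting would have to allow for them, and we have not attempted one.

\end{document}
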